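\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Long-range solid-on-solid models]{Sharp fluctuations and homogenization for long-range solid-on-solid models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

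\begin{abstract}
We study interfaces on $\Z^d$ with pair energy $\beta|\varphi_x-\varphi_y|^q|x-y|^{-\alpha}$, where $q\in(0,2)$. For the integer-valued chain we determine the order of the variance at every temperature and for every $\alpha\ne2$, which proves a conjecture of Coquille, Dario and Le Ny. For $\alpha=2$ and $q\ge1$, the variance is bounded at low temperature and of order $(\log N)^{2/q}$ at high temperature. For real heights and $q>1/2$, we obtain two-sided estimates in every dimension, and a fractional Gaussian scaling limit when $\alpha<(2d)\wedge(d+2)$. The proofs average a degenerate long-range random conductance model by means of one-bond correctors and Poincar\'e inequalities.
\end{abstract}

\section{Introduction and main results}\label{s1}

This paper determines the size of the fluctuations of the long-range $q$-solid-on-solid ($q$-SOS) interface. The interface is a function $\varphi$ on $\Z^d$ that vanishes outside $\Lambda_N:=[-N,N]^d\cap\Z^d$, and its energy is
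\begin{equation}\label{e:H}
H(\varphi):=\sum_{\{x,y\}}J_{xy}V(\varphi_x-\varphi_y),\qquad J_{xy}:=\frac{\beta}{|x-y|^{\alpha}},\qquad V(t):=|t|^q .
\end{equation}
The sum is over unordered pairs, and we always assume that
$$d\ge1,\qquad \alpha>d,\qquad \beta>0,\qquad q\in(0,2).$$
Let $\mu_N^\Z$ and $\mu_N^\R$ be the probability measures proportional to $e^{-H}$ on $\Z^{\Lambda_N}$ and on $\R^{\Lambda_N}$, with variances $\Var_N^\Z$ and $\Var_N^\R$. Unless stated otherwise, constants $c,C$ and those implied by $\asymp$ depend only on $d,\alpha,\beta,q$.

For $r\ge1$, put $\lg r:=1+\log r$. Define $\Psi(r)$ by the following table, whose last column is explained in Subsection \ref{s23}.
\begin{equation}\label{e:Psi}
\begin{array}{c|c|c|c}
 &\text{range of }\alpha&\Psi(r)&\text{order of }\tau_j,\ j\ge2\\ \hline
d=1&\alpha<2&1&2^{j(\alpha-2)}\\
&\alpha=2&(\lg r)^{2/q}&j^{2/q-1}\\
&2<\alpha<2+q/2&r^{2(\alpha-2)/q}&2^{2j(\alpha-2)/q}\\
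&\alpha=2+q/2&r(\lg r)^{-2/q}&2^jj^{-2/q}\\
&\alpha>2+q/2&r&2^j\\ \hline
d=2&\alpha<4&1&2^{j(\alpha-4)}\\
&\alpha=4&(\lg\lg r)^{2/q}&j^{-1}(\log j)^{2/q-1}\\
&\alpha>4&\lg r&1\\ \hline
d\ge3&\text{all}&1&\text{at most }2^{j(2-d)}
\end{array}
\end{equation}

For $d=1$ and $\alpha\neq2$, Coquille, Dario and Le Ny \cite{CDL} proved that, for all $\beta>0$ and $q\in(0,2)$,
\begin{equation}\label{e:CDL}
\Var_N^\Z(\varphi_0)\ge c\,\Psi(N).
\end{equation}
Their upper bound is of order $1$ for $\alpha<q$, of order $\log N$ for $\alpha=q$, and of order $N^{(2\alpha/q-2)\wedge1}$ for $\alpha>q$. They asked for the correct exponent, and conjectured that it is given by the lower bound. Our first result proves this. It also treats $\alpha=2$, where their lower bound is a constant.

\begin{theorem}\label{T1}
Let $d=1$.
\begin{itemize}
\item[(i)] If $\alpha\ne2$, then $\Var_N^\Z(\varphi_0)\asymp\Psi(N)$ for all $q\in(0,2)$ and $\beta>0$.
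\item[(ii)] If $\alpha=2$ and $q\in[1,2)$, then there are $0<\beta_1<\beta_2<\infty$ such that
$$\Var_N^\Z(\varphi_0)\asymp(\lg N)^{2/q}\quad\text{for }\beta\le\beta_1,\qquad \sup_N\Var_N^\Z(\varphi_0)<\infty\quad\text{for }\beta\ge\beta_2 .$$
\end{itemize}
\end{theorem}

The upper bound holds for all increments and in all dimensions. Write
$$d_x:={\rm dist}(x,\Z^d\setminus\Lambda_N),\qquad r_{xy}:=|x-y|\wedge(d_x\vee d_y).$$

\begin{theorem}\label{T2}
For all $N\ge1$, $x\in\Lambda_N$ and $y\in\Z^d\setminus\{x\}$,
$$\Var_N^\Z(\varphi_x-\varphi_y)\le\Var_N^\R(\varphi_x-\varphi_y)\le C\,\Psi(r_{xy}).$$
If $q>1/2$, then also $\Var_N^\R(\varphi_x-\varphi_y)\ge c\,\Psi(r_{xy})$.
\end{theorem}

In the localized stable-like regime we identify the scaling limit. Let $Z$ be a standard normal variable, and set
$$k_q:=q\,\Ee|Z|^q,\qquad \LL h(x):=\beta\,{\rm p.v.}\!\int_{\R^d}\frac{h(x)-h(y)}{|x-y|^{\alpha}}\,dy .$$

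\begin{theorem}\label{T3}
Let $q\in(1/2,2)$ and $\alpha=d+s$ with $0<s<d\wedge2$. Under $\mu_N^\R$, the height $\varphi_0$ converges in law to $\sqrt R\,Z$, where $R>0$ is a random variable independent of $Z$. Let $R'$ be an independent copy of $R$. Then
$$K:=k_q\,\Ee\big[(R+R')^{q/2-1}\big]\in(0,\infty).$$
If $n\to\infty$ and $N/n\to\infty$, then for every $f\in C_c^\infty(\R^d)$,
$$n^{-(d+s)/2}\sum_x\varphi_xf(x/n)$$
converges in law under $\mu_N^\R$ to a centered normal variable with variance $K^{-1}\la f,\LL^{-1}f\ra$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The constant $K$ is the mean of $V''$, taken in the sense of distributions, at the difference of two independent heights. The potential is never uniformly convex, and for $q<1$ it is not convex.
\item[(2)] Theorem \ref{T2} comes from Theorem \ref{T:comp}, which compares the covariance with a deterministic Green function on an arbitrary finite network.
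\item[(3)] Several questions are left open. For the integer-valued chain with $\alpha=2$, we have only the upper bound of Theorem \ref{T2} when $q<1$ or $\beta_1<\beta<\beta_2$. We do not identify the scaling limit for $d=1$ and $2\le\alpha\le2+q/2$. The condition $q>1/2$ is needed by our proofs of the lower bound in Theorem \ref{T2} and of Theorem \ref{T3}, because otherwise the Fisher information of $e^{-|t|^q}$ is infinite.
\end{itemize}
\end{remark}

\begin{example}
Take the classical SOS potential $V(t)=|t|$ and $d=1$. The variance has order $1$ for $\alpha<2$, order $N^{2\alpha-4}$ for $2<\alpha<5/2$, and order $N/\log^2N$ for $\alpha=5/2$. At $\alpha=2$, the integer-valued chain passes from bounded variance to variance of order $\log^2N$ as the temperature rises. For $3/2\le\alpha\le5/2$, the upper bound of \cite{CDL} is $CN$. In Theorem \ref{T3} one has $K=2\int p^2$, where $p$ is the limiting density of $\varphi_0$.
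\end{example}

Most earlier work on long-range chains concerns $q=2$. Kjaer and Hilhorst \cite{KH} and Fr\"ohlich and Zegarlinski \cite{FZ} established the roughening transition at $\alpha=2$. Garban \cite{G} found the scaling limit at high temperature for $\alpha\in[2,3)$ and suitable couplings. The order of the variance for $\alpha\neq2$ at all temperatures was completed in \cite{CDL}, and a disordered version is studied in \cite{CDFL}. For $q\in[1,2]$ and $\alpha>2$, the absence of shift-invariant Gibbs states was proved in \cite{CELR}.

For nearest neighbor gradient fields, the link with homogenization goes back to Naddaf and Spencer \cite{NS}. Gaussian mixtures were used by Biskup and Spohn \cite{BS}, Brydges and Spencer \cite{BrS} and Armstrong and Wu \cite{AW}; see \cite{BCS} for recent work on non-convex potentials. Sellke \cite{S} combined such mixtures with the FKG inequality, and \cite{CDL} adapted his method to \eqref{e:H}. That method compares the mixing variables with independent ones, whose law does not reflect the actual size of the increments of $\varphi$. Our comparison does reflect it.

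\begin{remark}
We describe the proof and the origin of its ingredients.
\begin{itemize}
\item[(1)] The idea behind Proposition \ref{P:hom} is taken from the work of Chen, Chen, Kumagai and Wang \cite{CCKW1,CCKW2} on random conductances with stable-like jumps. They avoid a global corrector. They use regional correctors, split the random drift into block averages and oscillations, and control both with Poincar\'e and multi-scale Poincar\'e inequalities. In this way a degenerate long-range form is replaced by its average.
\item[(2)] Here the conductances are dependent and heavy-tailed, and their law is tilted by the interface. We use the corrector of a single bond, which is explicit. It shows that the quantity to be averaged is a power of the effective resistance of the bond (Proposition \ref{P:id}). The multi-scale Poincar\'e inequality for the averaged weights then closes a self-consistent inequality for the variances. Section \ref{s3} follows the block decomposition of \cite{CCKW2}.
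\item[(3)] The self-consistent weights are those of the Gaussian variational approximation in physics. In convex geometry they are known as Lewis weights \cite{L}; see \cite{Ba} for volume estimates based on them. The contraction step in Theorem \ref{T:comp} is the one used in \cite{CP}. Lemma \ref{L:mon} uses the FKG argument of \cite{S}. The lower bounds are of Cram\'er--Rao and Chapman--Robbins \cite{CR} type, and the log-concavity argument in Section \ref{s4} is due to Sheffield \cite{Sh}.
\end{itemize}
\end{remark}

Section \ref{s2} introduces the random conductances and proves the comparison theorem. Section \ref{s3} estimates the difference between the random form and its average. The three theorems are proved in Section \ref{s4}. The proofs of the monotonicity lemma and of the Poincar\'e-type inequalities are in the Appendix.

\section{Random conductances associated with the interface}\label{s2}

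A \emph{network} is a finite connected multigraph on $\Lambda\cup\{\partial\}$ with couplings $J_e>0$. Functions on $\Lambda$ are extended by zero at $\partial$. Each edge is given an orientation, $\nabla_eh$ is the increment of $h$ along $e$, and $b_e$ is the vector with $\la b_e,h\ra=\nabla_eh$. The energy is $H=\sum_eJ_eV(\nabla_e\varphi)$.

The model \eqref{e:H} is obtained by merging $\Z^d\setminus\Lambda_N$ into $\partial$ and adding up the couplings of parallel edges. Sums that are linear in $J$ may still be written over pairs of sites.

For positive weights $w=(w_e)$, let
$$\E_w(h,g):=\sum_ew_e\nabla_eh\,\nabla_eg=\la h,L_wg\ra,\qquad \E_w(h):=\E_w(h,h),$$
$$G_w:=L_w^{-1},\qquad R_w(e):=\la b_e,G_wb_e\ra=\sup_h\frac{(\nabla_eh)^2}{\E_w(h)}.$$
We write $\Gamma$ and $\Gamma^\Z$ for the covariance matrices of the real-valued and integer-valued models, and $\preceq$ for the order of quadratic forms.

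\subsection{Gaussian mixture and monotonicity}

Let $\nu(d\kappa)$ be the multiple of $\kappa^{-1-q/2}\,d\kappa$ on $(0,\infty)$ for which
$$|t|^q=\int(1-e^{-\kappa t^2/2})\,\nu(d\kappa).$$
Let $\pi_J$ be the positive stable law with L\'evy measure $J\nu$, so that $e^{-J|t|^q}=\int e^{-\w t^2/2}\,\pi_J(d\w)$. The real-valued model is then the $\varphi$-marginal of a pair $(\varphi,\w)$ in which $\w$ has law
\begin{equation}\label{e:P}
\Pp(d\w)\ \propto\ (\det L_\w)^{-1/2}\prod_e\pi_{J_e}(d\w_e),
\end{equation}
and $\varphi$, given $\w$, is centered Gaussian with covariance $G_\w$. We write $\Ee$ for the joint expectation. In particular $\Gamma=\Ee G_\w$. This matrix is finite, as one sees by keeping only a spanning tree in $H$.

\begin{lemma}\label{L:mon}
On every network the following hold.
\begin{itemize}
\item[(i)] $\Pp$ is stochastically dominated by $\prod_e\pi_{J_e}$.
\item[(ii)] $\Gamma^\Z\preceq\Gamma$.
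\item[(iii)] Let $B\subset\Lambda$. Given the conductances of the edges that do not touch $B$, the remaining ones are stochastically dominated by their law in the network where $\Lambda\setminus B$ is merged into $\partial$.
\end{itemize}
\end{lemma}

\subsection{Correctors and averaged conductances}

Define the random weights
$$m_e:=k_q\,R_\w(e)^{q/2-1}.$$
We have $\Ee|\sqrt rZ|^q=\int(1-(1+\kappa r)^{-1/2})\,\nu(d\kappa)$ for $r>0$. Differentiating in $r$ gives the first identity below. The second follows because the ratio of the two Beta integrals is $(1+q)/3$:
\begin{equation}\label{e:int}
\int\frac{\kappa\,\nu(d\kappa)}{(1+\kappa r)^{3/2}}=k_q\,r^{q/2-1},\qquad
\int\frac{\kappa\,\nu(d\kappa)}{(1+\kappa r)^{5/2}}=\frac{1+q}3\,k_q\,r^{q/2-1}.
\end{equation}

\begin{proposition}\label{P:id}
Let $\rho,h\in\R^\Lambda$ be deterministic, and let $u:=G_\w\rho$. Then
\begin{align}
\la h,\rho\ra&=\sum_eJ_e\,\nabla_eh\,\Ee[m_e\nabla_eu],\label{e:I1}\\
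\la\rho,\Gamma\rho\ra&=\frac{1+q}3\sum_eJ_e\,\Ee[m_e(\nabla_eu)^2].\label{e:I2}
\end{align}
\end{proposition}

\begin{proof}
Fix $e$, and increase $\w_e$ by $\kappa$. This adds $\kappa b_eb_e^{T}$ to $L_\w$. The determinant is multiplied by $1+\kappa R_\w(e)$, and $u$ becomes
$$u-\frac{\kappa\nabla_eu}{1+\kappa R_\w(e)}\,G_\w b_e .$$
The second term is the corrector of the bond $e$. Its effect on the bond itself is to divide $\nabla_eu$ by $1+\kappa R_\w(e)$.

For $F\ge0$ we have
$$\int\w F(\w)\,\pi_J(d\w)=J\iint\kappa F(\w+\kappa)\,\pi_J(d\w)\,\nu(d\kappa),$$
as can be checked on $F(\w)=e^{-\lambda\w}$. Together with \eqref{e:P}, this gives, for $i=1,2$,
$$\Ee[\w_e(\nabla_eu)^i]=J_e\,\Ee\Big[(\nabla_eu)^i\int\frac{\kappa\,\nu(d\kappa)}{(1+\kappa R_\w(e))^{i+1/2}}\Big].$$
For $i=1$, treat the positive and negative parts separately. Both are integrable, since the current $\w_e\nabla_eu$ is bounded by $\|\rho\|_1$. Now take expectations in $\la h,\rho\ra=\E_\w(h,u)$ and $\la\rho,u\ra=\E_\w(u)$, and use \eqref{e:int}.
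\end{proof}

For lower bounds we use the derivative of the energy in the direction $h$,
$$Y_h:=\sum_eJ_eV'(\nabla_e\varphi)\,\nabla_eh.$$
Since $V$ is absolutely continuous, integration by parts gives
\begin{equation}\label{e:ibp}
\Ee[F(\varphi)Y_h]=\Ee[\partial_hF(\varphi)]
\end{equation}
for smooth $F$ with bounded gradient.

\begin{lemma}\label{L:fish}
Let $q>1/2$. The weights $\bar w_e:=J_e\,\Ee m_e$ are finite, and
$$\Ee Y_h^2=\E_{\bar w}(h),\qquad \Gamma\succeq G_{\bar w},\qquad \bar w_e\le C_qJ_eR_{\bar w}(e)^{q/2-1},$$
where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Write $t_e:=\nabla_e\varphi$. Keeping only a spanning tree through $e$ shows that $t_e$ has a bounded density and finite moments. As $2q-2>-1$, it follows that $V'(t_e)\in L^2$.

Let $V_M(t):=\int_0^M(1-e^{-\kappa t^2/2})\,\nu(d\kappa)$, and define $Y_h^M$ with $V_M$ in place of $V$. Then $|V_M'|\le|V'|$, so $Y_h^M\to Y_h$ in $L^2$. A Gaussian integral gives
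$$\Ee[V_M''(t_e)\mid\w]=\int_0^M\frac{\kappa\,\nu(d\kappa)}{(1+\kappa R_\w(e))^{3/2}}\ \uparrow\ m_e .$$
Applying \eqref{e:ibp} to $F=Y_h^M$ and letting $M\to\infty$ yields $\Ee Y_h^2=\E_{\bar w}(h)$. In particular $\bar w$ is finite. Applying \eqref{e:ibp} to $F=\la\varphi,\rho\ra$ gives $\la h,\rho\ra^2\le\la\rho,\Gamma\rho\ra\,\E_{\bar w}(h)$ for all $h$. That is, $\Gamma\succeq G_{\bar w}$.

Put $\varsigma:=R_{\bar w}(e)^{1/2}$. Applying \eqref{e:ibp} to a function of $t_e$ and optimizing over $h$, we get
$$|\Ee F'(t_e)|\le\varsigma^{-1}\|F(t_e)\|_{L^2}.$$
Taking $F$ to be a smoothed step with values in $[0,1]$ shows that the density of $t_e$ is at most $1/\varsigma$.

If $q\ge1$, the density at zero gives $\Ee R_\w(e)^{-1/2}\le\sqrt{2\pi}/\varsigma$. Jensen's inequality then yields $\Ee m_e\le C_q\varsigma^{q-2}$. If $1/2<q<1$, the density bound gives $\Ee|t_e|^{2q-2}\le C_q\varsigma^{2q-2}$. Taking $F=V_M'$ and letting $M\to\infty$, we again obtain $\Ee m_e\le C_q\varsigma^{q-2}$.
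\end{proof}

\begin{theorem}\label{T:comp}
Consider any network and any positive weights $w$. Let $a$ and $A$ be the minimum and the maximum over $e$ of
$$w_eR_w(e)^{1-q/2}/J_e .$$
Then
$$\Gamma^\Z\preceq\Gamma\preceq\Big(\frac{3A}{(1+q)k_q}\Big)^{2/q}G_w .$$
If $q>1/2$, then also $\Gamma\succeq(a/C_q)^{2/q}G_w$.
\end{theorem}

\begin{proof}
Put $k:=(1+q)k_q/3$, $\sigma_e^2:=\Ee R_\w(e)=\la b_e,\Gamma b_e\ra$ and $\hat w_e:=kJ_e\sigma_e^{q-2}$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{e:CS}
(\Ee|\nabla_eu|)^2\le\Ee[m_e(\nabla_eu)^2]\,\Ee[m_e^{-1}]\le k_q^{-1}\sigma_e^{2-q}\,\Ee[m_e(\nabla_eu)^2].
\end{equation}
Since $\Ee u=\Gamma\rho$, identity \eqref{e:I2} gives $\E_{\hat w}(\Gamma\rho)\le\la\rho,\Gamma\rho\ra$. Hence
$$\la\rho,\Gamma\rho\ra^2\le\la\rho,G_{\hat w}\rho\ra\,\E_{\hat w}(\Gamma\rho)\le\la\rho,G_{\hat w}\rho\ra\,\la\rho,\Gamma\rho\ra .$$
This proves $\Gamma\preceq G_{\hat w}$.

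Let $\theta:=\max_ew_e/\hat w_e$. Then $\Gamma\preceq\theta G_w$, so $\sigma_e^2\le\theta R_w(e)$, and
$$\frac{w_e}{\hat w_e}\le\frac{w_e\,(\theta R_w(e))^{1-q/2}}{kJ_e}\le\frac Ak\,\theta^{1-q/2}.$$
Taking the maximum over $e$ gives $\theta\le(A/k)^{2/q}$. With Lemma \ref{L:mon}(ii), this proves the upper bounds.

For the lower bound, let $\theta':=\max_e\bar w_e/w_e$. Then $R_{\bar w}(e)\ge R_w(e)/\theta'$, and Lemma \ref{L:fish} gives $\theta'\le(C_q/a)(\theta')^{1-q/2}$. Thus $\theta'\le(C_q/a)^{2/q}$, and $\Gamma\succeq G_{\bar w}\succeq G_w/\theta'$.
\end{proof}

\subsection{Multi-scale Poincar\'e inequality}\label{s23}

We return to $\Z^d$. In every line of \eqref{e:Psi}, the function $\Psi$ is comparable to a nondecreasing function and satisfies $\Psi(2r)\asymp\Psi(r)$. For $z\ne0$ and $j\ge0$, put
$$W(z):=|z|^{-\alpha}\Psi(|z|)^{q/2-1},\qquad T_j:=\sum_{0<|z|\le2^j}W(z)|z|^2,\qquad \tau_j:=\frac{2^{j(2-d)}}{T_j}.$$
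The number $\tau_j$ is the resistance contributed by the scale $2^j$. Since
$$T_j\asymp\sum_{i\le j}2^{i(d+2-\alpha)}\Psi(2^i)^{q/2-1},$$
the order of $\tau_j$ is the one listed in \eqref{e:Psi}. In every case,
\begin{equation}\label{e:self}
\sum_{i\le j}\tau_i\asymp\Psi(2^j).
\end{equation}
This self-consistency relation is the reason for the choice of $\Psi$.

\begin{proposition}[Multi-scale Poincar\'e inequality]\label{P:poin}
For every finitely supported $h$ on $\Z^d$ and all $x\ne y$,
\begin{equation}\label{e:poin}
(h(x)-h(y))^2\le C\sum_{j:\,2^j\le|x-y|}\tau_j\ \sum_{\{z,z'\}}W(z-z')(h(z)-h(z'))^2 .
\end{equation}
Moreover, on the network of $\Lambda_N$, the weights $w_{xy}:=J_{xy}\Psi(r_{xy})^{q/2-1}$ satisfy
\begin{equation}\label{e:res}
R_w(\{x,y\})\asymp\Psi(r_{xy}),\qquad x\in\Lambda_N,\ y\neq x .
\end{equation}
\end{proposition}

Note that $r_{xy}=d_x$ for all $y\notin\Lambda_N$, so these weights are compatible with merging the exterior edges. By \eqref{e:res}, they satisfy $a\asymp A\asymp1$ in Theorem \ref{T:comp}.

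\section{Differences between the random form and its average}\label{s3}

Throughout this section, $q>1/2$, $\alpha=d+s$ and $0<s<d\wedge2$. Then $\Psi\equiv1$, so Theorem \ref{T:comp} and Proposition \ref{P:poin} give, uniformly in $N$ and $e$,
\begin{equation}\label{e:loc}
\Gamma\preceq CG_J,\qquad \Ee R_\w(e)\le C .
\end{equation}
Write $R_x:=G_\w(x,x)$.

\begin{lemma}\label{L:ind}
\begin{itemize}
\item[(i)] There is $p>1$ such that $\Ee[m_e^p+m_e^{-p}]\le C$ for all $N$ and $e$.
\item[(ii)] As $N\to\infty$, $R_0$ converges in law to a variable $R\in(0,\infty)$. Suppose that the mutual distances of $x_1,\dots,x_4$, and their distances to $\Z^d\setminus\Lambda_N$, tend to infinity. Then $(R_{x_i})_{i\le4}$ converges in law to four independent copies of $R$, and $G_\w(x_i,x_j)\to0$ in probability for $i\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The negative moment follows from \eqref{e:loc}. Let $x\in\Lambda_N$ be an endpoint of $e$. Testing with $\I_{\{x\}}$ gives $R_\w(e)^{-1}\le\sum_z\w_{xz}$. By Lemma \ref{L:mon}(iii) with $B=\{x\}$, this sum is dominated by a variable with law proportional to $\w^{-1/2}\pi_{J'}(d\w)$, where $J':=\sum_zJ_{xz}$. That law has all moments of order less than $(1+q)/2$. Finally, $1-q/2<(1+q)/2$ because $q>1/2$.

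(ii) Suppose that $B:=x+\Lambda_k\subset\Lambda_N$. Let $G_\w^B\preceq G_\w$ be the Green function with zero values outside $B$, and put $R_x^k:=G_\w^B(x,x)$. It is a decreasing function of the conductances touching $B$. Let $\mathcal F$ be the $\sigma$-field generated by the other conductances.

For a nonnegative nondecreasing Lipschitz function $F$, let $a_k$ be the expectation of $F(R_0)$ in the box $\Lambda_k$. Lemma \ref{L:mon}(iii) gives
$$\Ee[F(R_x^k)\mid\mathcal F]\ge a_k .$$
Hence $a_k$ increases to a limit $a_\infty$, which is finite by \eqref{e:loc}. This proves the convergence of $R_0$. Comparing $\Lambda_N$ with a larger box centered at $x$, we also get $\Ee F(R_x)\le a_\infty$. Therefore
\begin{equation}\label{e:mix}
\Ee\big|F(R_x)-F(R_x^k)\big|\le a_\infty-a_k,\qquad \Ee\big|\Ee[F(R_x^k)\mid\mathcal F]-a_\infty\big|\le2(a_\infty-a_k).
\end{equation}
In particular, $\Ee(R_x-R_x^k)\to0$ as $k\to\infty$, uniformly in $x$ and $N$. For $y\notin B$, positivity of $G_\w-G_\w^B$ gives $G_\w(x,y)^2\le(R_x-R_x^k)R_y$. This proves the assertion on $G_\w(x_i,x_j)$.

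Now fix $k$ and take $x=x_1$. By Lemma \ref{L:mon}(i), the total conductance between $B$ and $x_i+\Lambda_k$ tends to zero in probability for $i\ge2$. The Green function of $x_i+\Lambda_k$ has bounded expected trace. So deleting those edges changes $R_{x_i}^k$ by $o(1)$ in probability, and it makes $R_{x_i}^k$ measurable with respect to $\mathcal F$. Using \eqref{e:mix} and then letting $k\to\infty$, we see that $R_{x_1}$ converges to $R$ and is asymptotically independent of $(R_{x_i})_{i\ge2}$. Induction on the number of points completes the proof.
\end{proof}

Recall that $R_\w(\{x,y\})=R_x+R_y-2G_\w(x,y)$. So along distant pairs in the bulk, $m_e$ converges in law to
$$m_\infty:=k_q(R+R')^{q/2-1},$$
and $\Ee m_e\to\Ee m_\infty=K\in(0,\infty)$.

Fix $h\in C_c^\infty(\R^d)$. Put $h_n(x):=n^{-(d-s)/2}h(x/n)$ and $\D(h):=\la h,\LL h\ra$. By Riemann sums, $\E_J(h_n)\to\D(h)$. From now on, $n\to\infty$ and $N/n\to\infty$, and constants may depend on $h$.

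\begin{proposition}\label{P:hom}
Let $\rho:=KL_Jh_n\in\R^{\Lambda_N}$ and $u:=G_\w\rho$. Then $\E_{\bar w}(h_n)\to K\D(h)$, and
\begin{equation}\label{e:hom}
\sum_eJ_e\,\nabla_eh_n\,\Ee[(m_e-K)\nabla_eu]\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $E_\varepsilon$ be the set of pairs with $\varepsilon n\le|x-y|\le n/\varepsilon$. Then
\begin{equation}\label{e:tail}
\sum_{e\notin E_\varepsilon}J_e(\nabla_eh_n)^2\le C(\varepsilon^{2-s}+\varepsilon^s).
\end{equation}
The means $\Ee m_e$ are bounded. They converge to $K$ uniformly over the edges of $E_\varepsilon$ that touch the support of $h_n$. This proves the first assertion.

Put $g_e:=\Ee[m_e(\nabla_eu)^2]$. By \eqref{e:I2}, \eqref{e:CS} and \eqref{e:loc},
\begin{equation}\label{e:en}
\sum_eJ_eg_e\le C\la\rho,G_J\rho\ra=CK^2\E_J(h_n)\le C,\qquad \Ee|\nabla_eu|\le Cg_e^{1/2}.
\end{equation}

{\bf Step 1: truncation.} We have $\Ee|(m_e-K)\nabla_eu|\le Cg_e^{1/2}$. By \eqref{e:tail} and \eqref{e:en}, the edges outside $E_\varepsilon$ contribute at most $C(\varepsilon^{2-s}+\varepsilon^s)^{1/2}$ to \eqref{e:hom}.

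Next, replace $m_e-K$ by $\xi_e:=m_e\wedge M-\Ee[m_\infty\wedge M]$. The error is at most
$$C\sup_e\big(\Ee[m_e\I_{\{m_e>M\}}]\big)^{1/2}+C\,\Ee(m_\infty-M)_+ .$$
By Lemma \ref{L:ind}(i), it tends to zero as $M\to\infty$, uniformly in $n$.

It therefore suffices to fix $\varepsilon$ and $M$, and to prove that $\Ee\sum_xu(x)b(x)\to0$, where $b$ is the random drift
$$b(x):=\sum_{y:\,\{x,y\}\in E_\varepsilon}J_{xy}\,(h_n(x)-h_n(y))\,\xi_{xy}.$$
Constants may now depend on $\varepsilon$ and $M$. The drift is supported in a centered cube $B$ of side comparable to $n$. It satisfies $|b|\le Cn^{-\alpha/2}$ and, by antisymmetry, $\sum_xb(x)=0$.

{\bf Step 2: oscillations inside blocks.} Partition $B$ into boxes $Q$ with sides between $\delta n$ and $2\delta n$, and denote averages over a box by a subscript. Then
\begin{equation}\label{e:split}
\sum_xu(x)b(x)=\sum_Q\sum_{x\in Q}b(x)(u(x)-u_Q)+\sum_Q|Q|\,b_Q\,(u_Q-u_B).
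\end{equation}
The second bound in \eqref{e:en} gives the regional Poincar\'e inequality
$$\Ee\sum_{x\in Q}|u(x)-u_Q|\le\frac C{|Q|}\sum_{e\subset Q}g_e^{1/2}\le C(\delta n)^{\alpha/2}\Big(\sum_{e\subset Q}J_eg_e\Big)^{1/2}.$$
There are at most $C\delta^{-d}$ boxes. By the Cauchy--Schwarz inequality and \eqref{e:en}, the first term in \eqref{e:split} has $L^1$-norm at most $C\delta^{s/2}$.

{\bf Step 3: block averages.} Fix $\delta$, and put $\zeta_Q:=n^{\alpha/2}b_Q$. This is a linear combination of at most $Cn^{2d}$ of the bounded variables $\xi_{xy}$, with deterministic coefficients of size at most $Cn^{-2d}$. By Lemma \ref{L:ind}(ii), $\Ee[\xi_{xy}\xi_{x'y'}]\to0$ uniformly when the four points are at mutual distance at least $\sqrt n$. Hence $\zeta_Q$ is bounded and tends to zero in $L^2$.

By Lemma \ref{L:ind}(i) and H\"older's inequality, uniformly in $e$ and $Q$,
$$\Ee|\zeta_Q\nabla_eu|\le g_e^{1/2}\big(\Ee[\zeta_Q^2/m_e]\big)^{1/2}=o(1)\,g_e^{1/2}.$$
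Since $u_Q-u_B$ is the average of $u(x)-u(y)$ over $Q\times B$, the second term in \eqref{e:split} has $L^1$-norm at most
$$o(1)\,\frac{n^{-\alpha/2}}{|B|}\sum_{e\subset B}g_e^{1/2}\le o(1)\Big(\sum_{e\subset B}J_eg_e\Big)^{1/2}=o(1).$$
Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{e:hom}.
\end{proof}

\section{Fluctuations and scaling limit}\label{s4}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Theorem \ref{T:comp} with the weights of Proposition \ref{P:poin}, and use \eqref{e:res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{T2} with $x=0$ and $y=N+1$ gives $\Var_N^\Z(\varphi_0)\le C\Psi(N)$ for every $\alpha>1$. Together with \eqref{e:CDL}, this proves (i).

For (ii), let $\alpha=2$ and $q\in[1,2)$. In this proof, $\Ee$ and $\Pp$ refer to $\mu_N^\Z$.

{\bf Case 1: small $\beta$.} Let $\beta\le1$; the constants below depend only on $q$. For a pair $e$ touching $\Lambda_N$, put
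$$p_e:=\max_k\Pp(\nabla_e\varphi=k),\qquad \theta:=\max_ep_e\,\Psi(r_e)^{1/2}<\infty .$$
We show that $\theta\le C$.

For $t\in\Z$ and $\eta,\eta'\in\{-1,0,1\}$,
$$|V(t+\eta+\eta')-V(t+\eta)-V(t+\eta')+V(t)|\le|\eta\eta'|\,\gamma(t).$$
Here $\gamma(t):=C(1+|t|)^{q-2}$ if $q>1$, and $\gamma(t):=C\I_{\{|t|\le1\}}$ if $q=1$. Splitting the sum at $|t|=1/p_e$ gives
\begin{equation}\label{e:gam}
\Ee\,\gamma(\nabla_e\varphi)\le Cp_e^{2-q}\le C\theta^{2-q}(\lg r_e)^{1-2/q}.
\end{equation}

Fix $e=\{x,y\}$ with $d_x\ge d_y$ and $r:=r_e\ge16$. For integers $1\le a\le r/4$, let $\chi_a$ be the indicator function of $\{z:|z-x|<a\}$. It is supported in $\Lambda_N$, equals $1$ at $x$, and vanishes at $y$. Put
$$v_a:=\frac{(\lg a)^{2/q-1}}a,\qquad \Omega:=\sum_av_a\asymp\Psi(r),\qquad S:=\frac1\Omega\sum_av_a\,e^{H(\varphi)-H(\varphi-\chi_a)}-1 .$$
A change of summation variable gives
$$\Ee[F(\varphi)S]=\Omega^{-1}\sum_av_a\,\Ee[F(\varphi+\chi_a)-F(\varphi)].$$
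Taking $F=\I_{\{\varphi_x-\varphi_y>k\}}$, we obtain $p_e\le\|S\|_{L^2}$. A second change of variable gives
\begin{equation}\label{e:S2}
\Ee S^2=\frac1{\Omega^2}\sum_{a,b}v_av_b\,\Ee[e^{X_{ab}}-1],
\end{equation}
where
$$X_{ab}:=H(\varphi+\chi_a+\chi_b)-H(\varphi+\chi_a)-H(\varphi+\chi_b)+H(\varphi).$$

Let $a\le b$ and $l:=b-a+1$. Only the pairs $\{z,z'\}$ with $|z-x|<a$ and $|z'-x|\ge b$ contribute to $X_{ab}$. They satisfy $r_{zz'}\ge l$. Their total coupling is at most $C\beta\Sigma$, where
$$\Sigma:=\sum_{i=l}^b\frac1i\le\min\Big\{1+\log\frac bl,\ C\,\frac ab\Big(\frac bl\Big)^{1/8}\Big\}.$$
Since $\gamma$ is bounded, $|X_{ab}|\le C\beta\Sigma$. We can therefore choose $\beta_1\in(0,1]$ so that $e^{|X_{ab}|}\le C(b/l)^{1/4}$ whenever $\beta\le\beta_1$.

Next, $(\lg l)^{1-2/q}\le C(\lg b)^{1-2/q}(b/l)^{1/8}$. Using \eqref{e:gam} and $|e^X-1|\le|X|e^{|X|}$, we get
$$\Ee|e^{X_{ab}}-1|\le C\theta^{2-q}(\lg b)^{1-2/q}\,\frac ab\Big(\frac bl\Big)^{1/2}.$$
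Also,
$$\sum_{a\le b}v_a\,\frac ab\Big(\frac bl\Big)^{1/2}\le\frac{(\lg b)^{2/q-1}}b\sum_{l=1}^b\Big(\frac bl\Big)^{1/2}\le C(\lg b)^{2/q-1}.$$
Hence \eqref{e:S2} gives $\Ee S^2\le C\theta^{2-q}/\Omega$. That is, $p_e\Psi(r_e)^{1/2}\le C\theta^{1-q/2}$.

Pairs with $r_e<16$ satisfy $p_e\Psi(r_e)^{1/2}\le C$ trivially. Thus $\theta\le C\vee C\theta^{1-q/2}$, and so $\theta\le C$. In particular, $\max_k\Pp(\varphi_0=k)\le C(\lg N)^{-1/q}$. This gives the lower bound for large $N$. For bounded $N$ the variance is positive, so the bound holds after adjusting the constant.

{\bf Case 2: large $\beta$.} Put $s_x:=\varphi_x+1/2$, and condition on $(|s_x|)_x$. The signs of the $s_x$ then form an Ising model with plus boundary condition and couplings
$$\tfrac12J_{xy}\big(V(|s_x|+|s_y|)-V(|s_x|-|s_y|)\big)\ge\tfrac12J_{xy}.$$
The inequality holds because $V$ is convex and $|s_x|,|s_y|\ge1/2$.

Fr\"ohlich and Spencer \cite{FS} proved that the Ising chain with couplings $\beta/(2|x-y|^2)$ has spontaneous magnetization $m_*>0$ when $\beta$ is large. By the symmetry of $\varphi$ and the Griffiths inequalities,
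$$\Pp(\varphi_0=0)=\Ee[\operatorname{sgn}s_0]\ge m_*\qquad\text{for all }N.$$

It remains to see that $p(k):=\Pp(\varphi_0=k)$ is log-concave. Regard the common exterior value $\varphi_\partial$ as a variable. The weight $e^{-H}$ is invariant under adding constants, and it is log-supermodular because $V$ is convex. Apply the four functions theorem \cite{AD} to the sets
$$\{\varphi_0=k+1,\ \varphi_\partial=0\}\quad\text{and}\quad\{\varphi_0=k,\ \varphi_\partial=1\}.$$
It gives $p(k+1)p(k-1)\le p(k)^2$. A symmetric log-concave law with $p(0)\ge m_*$ has $p(k_0)\le p(0)/2$ at $k_0=\lceil2/m_*\rceil$, and it decays geometrically from there. Its variance is therefore bounded in terms of $m_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given $\w$, the height $\varphi_0$ is normal with variance $R_0$. So the first assertions follow from Lemma \ref{L:ind}.

Take $h$, $\rho$ and $u$ as in Proposition \ref{P:hom}, and put $X:=\la\varphi,\rho\ra$ and $Y:=Y_{h_n}$. We have
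$$\Ee X^2=\la\rho,\Ee u\ra=K\E_J(h_n,\Ee u),\qquad \Ee[XY]=\la h_n,\rho\ra=K\E_J(h_n),\qquad \Ee Y^2=\E_{\bar w}(h_n).$$
By \eqref{e:I1} and \eqref{e:hom}, the first two quantities differ by $o(1)$. By Proposition \ref{P:hom}, all three therefore converge to $K\D(h)$. Consequently $\Ee(X-Y)^2\to0$.

Let $\psi_n(t):=\Ee e^{itX}$. Identity \eqref{e:ibp} gives, uniformly in $t$,
$$\psi_n'(t)=i\,\Ee[Ye^{itX}]+o(1)=-t\la h_n,\rho\ra\,\psi_n(t)+o(1).$$
Hence $X$ converges in law to a centered normal variable with variance $K\D(h)$.

Now let $f_n(x):=n^{-(d+s)/2}f(x/n)$. Let $G_J^\infty$ be the Green operator of the weights $J$ on all of $\Z^d$. By \eqref{e:loc} and $G_J\preceq G_J^\infty$,
$$\Ee\big(\la\varphi,f_n\ra-X\big)^2\le C\big(\la f_n,G_J^\infty f_n\ra-2K\la f_n,h_n\ra+K^2\E_J(h_n)\big),$$
where $C$ does not depend on $h$. The symbol $\sum_zJ_{0z}(1-\cos k\cdot z)$ is at least $c|k|^s$ on $[-\pi,\pi]^d$, and it is asymptotic to the symbol of $\LL$ as $k\to0$. Since $s<d$, dominated convergence shows that the bracket tends to
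$$\la f,\LL^{-1}f\ra-2K\la f,h\ra+K^2\D(h)=\D(\LL^{-1}f-Kh).$$
The space $C_c^\infty(\R^d)$ is dense in the homogeneous Sobolev space $\dot H^{s/2}(\R^d)$. So we may choose $h$ to make this limit arbitrarily small. Then $K\D(h)$ is arbitrarily close to $K^{-1}\la f,\LL^{-1}f\ra$, and the theorem follows.
\end{proof}

\section{Appendix}

\subsection{Monotonicity of the conductances}

We use the FKG inequality in the following form \cite{KR}. Suppose that a probability measure on $(0,\infty)^E$ has a smooth positive density with respect to a product measure, and that the mixed second derivatives of the logarithm of the density are nonnegative. Then increasing functions are positively correlated. In particular, tilting such a measure by an increasing function raises it stochastically, and tilting by a decreasing function lowers it.

\begin{proof}[Proof of Lemma \ref{L:mon}]
Put $\mathcal Z(\w):=(\det L_\w)^{-1/2}$. Then
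$$\partial_{\w_e}\log\mathcal Z=-\tfrac12R_\w(e),\qquad \partial_{\w_e}\partial_{\w_f}\log\mathcal Z=\tfrac12\la b_e,G_\w b_f\ra^2\ge0 .$$
So $\Pp$ satisfies the FKG inequality. Since $\mathcal Z$ is decreasing, (i) follows from the FKG inequality for the product measure.

For (iii), let $\mathcal Z_B$ and $R^B_\w$ refer to the network on $B$. The conditional law in question is the law for that network, tilted by $\mathcal Z/\mathcal Z_B$. This ratio is decreasing, because $R_\w(e)\ge R^B_\w(e)$.

For (ii), Poisson summation gives
$$\sum_{\varphi\in\Z^\Lambda}e^{-\E_\w(\varphi)/2+\la\rho,\varphi\ra}=(2\pi)^{|\Lambda|/2}\mathcal Z(\w)\,e^{\la\rho,G_\w\rho\ra/2}\sum_{k\in\Z^\Lambda}e^{-2\pi^2\la k,G_\w k\ra}\cos\big(2\pi\la k,G_\w\rho\ra\big).$$
Bounding the cosine by one shows that, given $\w$, the integer-valued field has covariance at most $G_\w$. Taking $\rho=0$ shows that the law of $\w$ in the integer-valued model is $\Pp$ tilted by $\sum_ke^{-2\pi^2\la k,G_\w k\ra}$, which is increasing in $\w$. Since $\la\rho,G_\w\rho\ra$ is decreasing in $\w$, we conclude that $\Gamma^\Z\preceq\Ee G_\w=\Gamma$.
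\end{proof}

\subsection{Proofs of the Poincar\'e-type inequalities}

\begin{proof}[Proof of Proposition \ref{P:poin}]
The quadratic form in \eqref{e:poin} has symbol
$$\lambda(k):=\sum_zW(z)(1-\cos k\cdot z).$$
Split $[-\pi,\pi]^d$ into $A_0:=\{|k|>1/2\}$ and $A_j:=\{2^{-j-1}<|k|\le2^{-j}\}$ for $j\ge1$. On $A_j$, keeping the terms with $|z|\le2^j$ and using the symmetries of the lattice, we get
$$\lambda(k)\ge c\,4^{-j}T_j=c\,2^{-jd}/\tau_j .$$
Since $|A_j|\le C2^{-jd}$,
$$\int\frac{|1-e^{ik\cdot(x-y)}|^2}{\lambda(k)}\,dk\le C\sum_{j\ge0}\tau_j\,\big(1\wedge4^{-j}|x-y|^2\big).$$
As $T_j$ is nondecreasing, $\tau_{j+1}\le2\tau_j$. So the terms with $2^j>|x-y|$ sum to at most a constant times the preceding term. The Cauchy--Schwarz inequality now gives \eqref{e:poin}.

We have $w_{xy}\ge cW(x-y)$, so \eqref{e:poin} and \eqref{e:self} give $R_w(\{x,y\})\le C\Psi(|x-y|)$. Choosing $y$ to be a nearest exterior site gives $G_w(x,x)\le C\Psi(d_x)$. Hence also $R_w(\{x,y\})\le C\Psi(d_x\vee d_y)$. This proves the upper bound in \eqref{e:res}.

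For the lower bound, assume that $d_x\ge d_y$, and write $r:=r_{xy}$. Testing with $\I_{\{x\}}$ gives $R_w(\{x,y\})\ge c$. This suffices if $r<16$ or if $\Psi$ is bounded.

Otherwise, choose $j_0$ with $2^{j_0}\le r/4<2^{j_0+1}$. Fix a smooth function $\chi$ supported in the unit ball with $\chi(0)=1$, and put
$$h(z):=\sum_{j=0}^{j_0}\tau_j\,\chi\big(2^{-j}(z-x)\big).$$
Then $h$ is supported in $\Lambda_N$, $h(y)=0$, and $h(x)\asymp\Psi(r)$ by \eqref{e:self}.

Every $z$ in the support of $h$ has $d_z\ge3r/4$. So for such $z$,
$$w_{zz'}\le C\widetilde W(z-z'),\qquad\text{where }\widetilde W(z):=|z|^{-\alpha}\Psi(|z|\wedge r)^{q/2-1}.$$
Let $\widetilde\lambda$ be the symbol of $\widetilde W$. For $j\le j_0$ and $k\in\bigcup_{i\ge j}A_i$,
$$\widetilde\lambda(k)\le C4^{-j}T_j+2\sum_{|z|>2^j}\widetilde W(z)\le C4^{-j}T_j+C2^{j(d-\alpha)}\Psi(2^j)^{q/2-1}\le C\,2^{-jd}/\tau_j .$$
The smoothness of $\chi$ gives
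$$|\hat h(k)|\le C\sum_{i\le j_0}2^{id}\tau_i\,(1+2^i|k|)^{-3}.$$
By \eqref{e:Psi}, whenever $\Psi$ is unbounded, $2^{id}\tau_i$ is comparable to $2^{i\vartheta}$ times a slowly varying function of $i$ or a power of $i$, or a product of the two, with $\vartheta\in[1,2]$. Therefore $|\hat h|\le C2^{jd}\tau_j$ on $A_j$ for $j<j_0$, and $|\hat h|\le C2^{j_0d}\tau_{j_0}$ on $\bigcup_{i\ge j_0}A_i$. It follows that
$$\E_w(h)\le C\int\widetilde\lambda\,|\hat h|^2\,dk\le C\sum_{j\le j_0}\tau_j\le C\Psi(r).$$
Hence $R_w(\{x,y\})\ge h(x)^2/\E_w(h)\ge c\Psi(r)$.
\end{proof}

\end{document}
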